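\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Local boundedness without convexity or doubling]{Local boundedness of minimizers under unbalanced Orlicz growth without convexity or doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scalar integral functionals are considered whose integrand lies between two Young functions $A$ and $B$ of the gradient. An integral condition on $A$ and $B$ is shown to imply that every local quasi-minimizer is locally bounded. The integrand need not be convex, and no doubling condition is imposed. The condition is also necessary, even for minimizers of convex functionals, if $B$ or the $(n-1)$-dimensional Sobolev conjugate of $A$ is doubling, or if $B$ grows slightly faster than $t^n$. A companion condition plays the same role for integrands with an arbitrary dependence on the unknown function.
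\end{abstract}

\maketitle

\section{Introduction}

This paper deals with functionals
\begin{equation}\label{F}
\mathcal F(u,\Omega)=\int_\Omega f(x,u,\nabla u)\,dx,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, and $f$ is a Carath\'eodory function. We ask which lower and upper bounds on $f$ force the local minimizers of $\mathcal F$ to be locally bounded.

If both bounds are multiples of the same power of $|\xi|$, then nothing else is needed, as shown by Giaquinta and Giusti \cite{GG} with De Giorgi's method. If they are different powers $|\xi|^p$ and $|\xi|^q$, with $p<n-1$, the examples of \cite{Gia,Ho,Mar} produce unbounded minimizers for $q>\frac{(n-1)p}{n-1-p}$. After several partial results, such as \cite{CMM}, Hirsch and Sch\"affner \cite{HS} proved boundedness for all the remaining exponents, for convex integrands with a doubling property.

Cianchi and Sch\"affner \cite{CS} replaced the two powers with Young functions $A$ and $B$. Their balance condition is that $B$ be dominated by $A_{n-1}$, the Sobolev conjugate of $A$ in dimension $n-1$. They also assume that $f$ is convex in $\xi$, that $B$ satisfies the $\Delta_2$-condition, and that the dependence on $u$ has a suitable structure. Sharpness is supported there by the examples with power growth. A counterpart for equations, again with $B\in\Delta_2$, is due to Giannone \cite{Gi}. Some non-doubling integrands of the form $g(x,|\xi|)$, weakly differentiable in $x$, are treated in \cite{MNP}. To our knowledge, \cite{CS} contains the most general result for integrands that are merely measurable in $x$ and lie between two Young functions.

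We examine the hypotheses of \cite{CS} in turn. Convexity in $\xi$ is superfluous. The $\Delta_2$-condition cannot just be deleted, but it can be merged with the balance condition into one weaker integral condition. We prove that this condition is necessary for a wide class of pairs $A,B$. The structure in $u$ can be dropped under a stronger integral condition, whose necessity is also established. Some of the conclusions are new already for $p,q$-growth.

\section{Main results}\label{sec:main}

Consider first integrands $f=f(x,\xi)$ such that
\begin{equation}\label{growth0}
A(|\xi|)-L\le f(x,\xi)\le B(|\xi|)+L\quad\text{for a.e. $x\in\Omega$ and all $\xi\in\R^n$.}
\end{equation}
Here $L\ge1$, and $A$ and $B$ are Young functions, always assumed to be finite-valued. Let $V^1_{\rm loc}K^A(\Omega)$ be the set of those $u\in W^{1,1}_{\rm loc}(\Omega)$ with $A(|\nabla u|)\in L^1_{\rm loc}(\Omega)$. A function $u$ in this set is a \emph{local quasi-minimizer} of $\mathcal F$ if $f(x,u,\nabla u)\in L^1_{\rm loc}(\Omega)$ and, for some $Q\ge1$,
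\begin{equation}\label{min}
\mathcal F(u,\{\varphi\ne0\})\le Q\,\mathcal F(u+\varphi,\{\varphi\ne0\})
\end{equation}
for all compactly supported $\varphi\in W^{1,1}(\Omega)$ with $u+\varphi\in V^1_{\rm loc}K^A(\Omega)$. It is a \emph{local minimizer} if $Q=1$. Remark \ref{rem} compares this with the wording in \cite{CS}.

We assume that $\int^\infty(t/A(t))^{\frac1{n-1}}dt=\infty$, since otherwise $V^1_{\rm loc}K^A(\Omega)\subset L^\infty_{\rm loc}(\Omega)$. As in \cite{CS}, there are two regimes, according to whether the condition
\begin{equation}\label{sub}
n\ge3\quad\text{and}\quad\int^\infty\Big(\frac t{A(t)}\Big)^{\frac1{n-2}}dt=\infty
\end{equation}
holds or fails. The Sobolev conjugates $A_n$ and $A_{n-1}$ are recalled in Section \ref{sec:orlicz}. We write $B\lesssim A_{n-1}$ if $B(t)\le A_{n-1}(Kt)$ for some $K$ and all large $t$. The $\Delta_2$-condition is always meant near infinity.

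The function $B$ enters our conditions through the generalized inverse of $B(t)/t$,
\[
\beta(y)=\sup\{w\ge0: B(w)\le yw\}\in[0,\infty]\qquad\text{for $y>0$.}
\]
The basic one reads
\begin{equation}\label{C}
\limsup_{s\to\infty}\int_s^\infty\frac{dt}{\beta\big(A_{n-1}(Kt)/s\big)}<\infty\qquad\text{for some $K\ge1$.}
\end{equation}

\begin{theorem}\label{T1}
Let $f$ be a Carath\'eodory function satisfying \eqref{growth0}. Assume either that \eqref{sub} fails, or that \eqref{sub} and \eqref{C} hold. Then every local quasi-minimizer of $\mathcal F$ is locally bounded in $\Omega$.
\end{theorem}

By Lemma \ref{L:rel}, condition \eqref{C} implies that $B\lesssim A_{n-1}$, and the converse holds if $B\in\Delta_2$ or $A_{n-1}\in\Delta_2$. So Theorem \ref{T1} contains \cite[Theorem 2.1]{CS}, and removes convexity from it. If \eqref{sub} fails, for instance in the plane, $B$ is now completely arbitrary.

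Next let $f=f(x,t,\xi)$ satisfy
\begin{equation}\label{growth}
A(|\xi|)-E(|t|)-L\le f(x,t,\xi)\le B(|\xi|)+E(|t|)+L
\end{equation}
for a.e. $x$ and all $t,\xi$, where $E:[0,\infty)\to[0,\infty)$ is non-decreasing and
\begin{equation}\label{E}
E(t)\le A_n(Lt)\quad\text{for large $t$.}
\end{equation}
Two options are available. One can keep \eqref{C} and require some structure in $t$, such as
\begin{equation}\label{mono}
f(x,t,\xi)\le Lf(x,s,\xi)+E(|s|)+L\quad\text{whenever $|t|\le|s|$.}
\end{equation}
Or one can require no structure, and strengthen \eqref{C} to
\begin{equation}\label{C'}
\int^\infty\frac{dt}{\beta\big(A_{n-1}(Kt)/t\big)}<\infty\qquad\text{for some $K\ge1$.}
\end{equation}

\begin{theorem}\label{T2}
Let $f$ be a Carath\'eodory function satisfying \eqref{growth} and \eqref{E}. Assume one of the following:
\begin{itemize}
\item[(a)] \eqref{sub} fails;
\item[(b)] \eqref{sub} and \eqref{C'} hold;
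\item[(c)] \eqref{sub}, \eqref{C} and \eqref{mono} hold;
\item[(d)] \eqref{sub} and \eqref{C} hold, $f(x,\cdot,\cdot)$ is convex for a.e. $x$, and $E\in\Delta_2$.
\end{itemize}
Then every local quasi-minimizer of $\mathcal F$ is locally bounded in $\Omega$.
\end{theorem}

Cases (a), (c) and (d) together contain \cite[Theorem 2.2]{CS}. In cases (a)--(c) neither convexity nor any $\Delta_2$-condition is involved.

We turn to necessity. Part of the next statement uses the condition
\begin{equation}\label{S}
\int^\infty\Big(\frac t{B(t)}\Big)^{\frac1{n-1}}dt<\infty,
\end{equation}
which holds as soon as $B(t)\ge t^{q}$ for some $q>n$ and all large $t$.

\begin{theorem}\label{T3}
Assume \eqref{sub}, let $A-B$ be bounded from above, and let $\Omega=(-1,1)^n$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $B\lesssim A_{n-1}$ fails;
\item[(ii)] \eqref{C} fails and \eqref{S} holds;
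\item[(iii)] \eqref{C'} fails, and either \eqref{S} holds or $\beta(A_{n-1}(t)/t)\le t^{\frac n{n-1}}$ for large $t$.
\end{itemize}
Then there is a Carath\'eodory function $f$, convex in $\xi$ and satisfying
\[
A(|\xi|)\le f(x,t,\xi)\le B(|\xi|)+L
\]
for some $L$, such that $\mathcal F$ has a local minimizer which is unbounded in every neighborhood of the origin. In cases {\rm(i)} and {\rm(ii)}, $f$ does not depend on $t$.
\end{theorem}

If $A-B$ is not bounded from above, no integrand satisfies \eqref{growth0}. Theorems \ref{T1} and \ref{T3} and Lemma \ref{L:rel} give a characterization.

\begin{corollary}\label{cor}
Assume \eqref{sub}, and let $A-B$ be bounded from above. Suppose that $B\in\Delta_2$, or $A_{n-1}\in\Delta_2$, or \eqref{S} holds. Then the following are equivalent:
\begin{itemize}
\item[(1)] condition \eqref{C} holds;
\item[(2)] for every $\Omega$, $L$ and $f$ as in \eqref{growth0}, all local quasi-minimizers are locally bounded;
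\item[(3)] for every $\Omega$, $L$ and convex $f$ as in \eqref{growth0}, all local minimizers are locally bounded.
\end{itemize}
\end{corollary}

The corollary leaves out pairs for which $A_{n-1}$ is not doubling and $B$ oscillates so much that it is neither doubling nor subject to \eqref{S}. For these we prove that \eqref{C} is sufficient and that $B\lesssim A_{n-1}$ is necessary, but we do not determine the exact condition.

The proof of Theorem \ref{T2} is a De Giorgi iteration with hole filling. We take from \cite{CS} the Orlicz--Sobolev inequalities and the selection of spheres carrying little energy, a device with antecedents in \cite{BS,BC,HS,KRS}. The difference lies in the trial functions. We do not multiply $(u-k)_+$ by a cut-off function. Instead, we truncate $u$ along radial barriers which blow up before reaching the outer sphere. Such barriers recall those of Keller \cite{Ke} and Osserman \cite{Os}, and non-constant truncations are used for approximation problems in \cite{BMT}. Under \eqref{C'} one barrier suffices. Under \eqref{C} we remove from $u$ many thin layers, each lying along its own barrier. The gradient of the competitor is then, at each point, either $\nabla u$ or the gradient of a barrier, so convexity is not needed. This is a form of the lamination familiar from relaxation theory \cite{ET}. The minimizers in Theorem \ref{T3} are large near line segments, as in \cite{Gia,Mar}, but they are obtained by the direct method and not by an explicit formula.

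\begin{example}
Let $A(t)=t^p$ with $1\le p<n-1$, and set $p^*=\frac{(n-1)p}{n-1-p}$. Then $A_{n-1}(t)$ is comparable to $t^{p^*}$ for large $t$, and \eqref{C} amounts to $B\lesssim t^{p^*}$, whether or not $B$ is doubling. For $B(t)=t^q$ with $q\ge p$, the picture is as follows.
\begin{itemize}
\item If $q<p^*$, the bounds \eqref{growth} and \eqref{E} alone imply local boundedness.
\item If $q=p^*$, local boundedness holds for every $f(x,\xi)$, convex or not. It fails for some $f(x,t,\xi)$ which is convex in $\xi$.
\item If $q>p^*$, it fails for some convex $f(x,\xi)$.
\end{itemize}
More finely, let $B(t)=t^{p^*}(\log t)^{-\gamma}$ for large $t$, with $\gamma\ge0$. Then $\beta(A_{n-1}(Kt)/t)$ is comparable to $t(\log t)^{\gamma/(p^*-1)}$. Hence structure in $u$ can be dispensed with if and only if $\gamma>p^*-1$.
\end{example}

\begin{example}
Let $n\ge3$ and $A(t)=t^{n-1}$, so that $\log A_{n-1}(t)$ is comparable to $t^{\frac{n-1}{n-2}}$ for large $t$. Let
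\[
B(t)=\exp\big(t^{\frac{n-1}{n-2}}(\log t)^{-\gamma}\big)\quad\text{for large $t$,}
\]
with $\gamma\ge0$. The denominators in \eqref{C} and \eqref{C'} are both comparable to $t(\log t)^{\gamma\frac{n-2}{n-1}}$, and \eqref{S} holds. So local boundedness holds for all integrands in the class if and only if $\gamma>\frac{n-1}{n-2}$. Since $B\lesssim A_{n-1}$ for every $\gamma\ge0$, the theorems of \cite{CS} become false if the hypothesis $B\in\Delta_2$ is simply omitted.
\end{example}

\section{Orlicz--Sobolev spaces}\label{sec:orlicz}

From now on $m=n-1$, and $d'=\frac d{d-1}$ for $d>1$. A Young function is a convex function $A:[0,\infty)\to[0,\infty)$, not identically zero, with $A(0)=0$. Thus $A(t)/t$ is non-decreasing, and $A(\mu t)\le\mu A(t)$ for $\mu\in[0,1]$. Consequently $\beta$ is non-decreasing and, for $w\ge0$ and $y>0$,
\begin{equation}\label{beta}
w\le\beta(y)\iff B(w)\le yw,\qquad\text{and}\qquad w\le\beta(y)+\frac{B(w)}y .
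\end{equation}

Replacing $A(t)$ with $\max\{A(t),at\}$, where $a=A(t_1)/t_1>0$ for some $t_1$, changes $A$ by a bounded function. So we may, and do, assume that $A(t)\ge at$ for all $t$. For $d=n$, and for $d=m$ under \eqref{sub}, the Sobolev conjugate of \cite{Ci1} is the Young function
\[
A_d=A\circ H_d^{-1},\qquad H_d(y)=\bigg(\int_0^y\Big(\frac t{A(t)}\Big)^{\frac1{d-1}}dt\bigg)^{1/d'}.
\]
Since $H_d^{d'}$ is concave and $H_d(y)^{d'}\le a^{-\frac1{d-1}}y$, we have
\begin{equation}\label{Ad}
A_d(\lambda t)\ge\lambda^{d'}A_d(t)\quad\text{for $\lambda\ge1$,}\qquad A_d(t)\ge A(t)\quad\text{for large $t$.}
\end{equation}

We need two inequalities from \cite[Section 3]{CS}, the first of which comes from \cite{Ci2}. The ball of radius $r$ centered at $0$ is denoted by $\B_r$.

\begin{theoremalph}\label{ball}
Let $R>0$. There is $\kappa=\kappa(n,R)$ such that, if $r\in[R,2R]$, $v\in W^{1,1}(\B_r)$, $M>0$ and $\int_{\B_r}A(|v|)+A(|\nabla v|)\,dx\le M$, then
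\[
\int_{\B_r}A_n\Big(\frac{|v|}{\kappa M^{1/n}}\Big)dx\le M.
\]
\end{theoremalph}

\begin{theoremalph}\label{sphere}
There is $\kappa=\kappa(n,A)$ with the following property. Let $v\in W^{1,1}(\Sn)$, $M>0$ and $\int_{\Sn}A(|v|)+A(|\nabla_{\mathbb S}v|)\,d\mathcal H^{m}\le M$. If \eqref{sub} holds, then
\[
\int_{\Sn}A_m\Big(\frac{|v|}{\kappa M^{1/m}}\Big)d\mathcal H^m\le M.
\]
If \eqref{sub} fails, then $\|v\|_{L^\infty(\Sn)}\le\kappa M^{1/m}$.
\end{theoremalph}

It is also shown in \cite[Section 3]{CS} that $A(|u|)\in L^1_{\rm loc}(\Omega)$ for $u\in V^1_{\rm loc}K^A(\Omega)$. Apply Theorem \ref{ball} to $(|u|-k)_+$, with $k$ so large that $2\lambda\kappa M^{1/n}\le1$. Since $A_n(\lambda|u|)\le A_n(2\lambda(|u|-k)_+)+A_n(2\lambda k)$, we obtain
\begin{equation}\label{int}
A_n(\lambda|u|)\in L^1_{\rm loc}(\Omega)\quad\text{for every $\lambda>0$.}
\end{equation}

To treat both regimes at once, define the Young function
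\[
N=A_m\quad\text{if \eqref{sub} holds,}\qquad N(t)=B\big((t-1)_+^2\big)\quad\text{if \eqref{sub} fails.}
\]
In both cases, the assumptions of Theorem \ref{sphere} imply that
\begin{equation}\label{N}
\int_{\Sn}N\Big(\frac{|v|}{\kappa M^{1/m}}\Big)d\mathcal H^m\le M.
\end{equation}
If \eqref{sub} fails, then $\beta(N(t)/t)\ge(t-1)^2$ for $t\ge3$, by \eqref{beta}. Hence \eqref{C'} holds with $N$ in place of $A_{n-1}$ in both cases (a) and (b) of Theorem \ref{T2}.

\section{Analytic lemmas}

We first compare the balance conditions. Let $\Theta_K(s)$ denote the integral in \eqref{C}.

\begin{lemma}\label{L:rel}
Assume \eqref{sub}. Then \eqref{C'} implies \eqref{C}, and \eqref{C} implies $B\lesssim A_m$. If $B\lesssim A_m$, and either $B\in\Delta_2$ or $A_m\in\Delta_2$, then \eqref{C} holds.
\end{lemma}

\begin{proof}
The first assertion follows from the monotonicity of $\beta$. If $\Theta_K(s)\le M$ with $M\ge1$, integration over $(s,2s)$ gives $\beta(A_m(2Ks)/s)\ge s/M$. Hence $B(s/M)\le A_m(2Ks)$, which proves the second assertion.

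For the third, there is a Young function $\Psi\in\Delta_2$ with $B\le\Psi\le A_m(K\,\cdot)$ near infinity. Choose $q>1$ such that $\Psi(\lambda t)\le\lambda^q\Psi(t)$ for $\lambda\ge1$ and large $t$. If $s$ is large, $t\ge s$ and $w=t(t/s)^{\frac1{q-1}}$, then $B(w)/w\le\Psi(t)/s$. Thus $\beta(A_m(Kt)/s)\ge w$, and $\Theta_K(s)\le q-1$.
\end{proof}

The next three lemmas construct the barriers. Given $\Lambda\ge1$, we write
\[
G(t)=N(\Lambda t)+\Lambda .
\]

\begin{lemma}\label{L:one}
Assume \eqref{C'}, with $N$ in place of $A_{n-1}$. There are $\Lambda\ge1$ and a continuous non-decreasing function $\Gamma:\R\to[0,\infty]$, locally Lipschitz where it is finite, such that $\Gamma=0$ on $(-\infty,0]$, $\Gamma=\infty$ on $[\frac12,\infty)$, and
\[
\int_{\{\Gamma<t\}}B(\Gamma'(z))\,dz\le G(t)\quad\text{for $t>0$.}
\]
\end{lemma}

\begin{proof}
The function $w(t)=\min\{\beta(N(Kt)/t),t^2\}$ is non-decreasing. Choose $t_0>0$ with $w(t_0)>0$ and $\int_{t_0}^\infty dt/w\le\frac12$. On $[0,\infty)$, let $\Gamma$ be the inverse of $t\mapsto\int_{t_0}^{t_0+t}dy/w(y)$, set equal to $\infty$ beyond the range of this function. By \eqref{beta},
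\[
\int_{\{\Gamma<t\}}B(\Gamma')\,dz=\int_{t_0}^{t_0+t}\frac{B(w(y))}{w(y)}dy\le\int_{t_0}^{t_0+t}\frac{N(Ky)}ydy\le N(K(t_0+t)).
\]
The last expression is at most $N(2Kt)+N(2Kt_0)$.
\end{proof}

\begin{lemma}\label{L:theta}
Assume \eqref{sub} and \eqref{C}, and let $\eta\in(0,1]$. There are $s_0,\Lambda\ge1$ and non-increasing functions $\theta_i:[0,\infty)\to(0,1]$, $i=0,1,\dots$, such that, with $s_i=2^is_0$,
\begin{align}
&\theta_i=1\ \text{ on }[0,s_i/2],\qquad\int_0^\infty\theta_i\,dt<s_i,\label{th1}\\
&\theta_i(t)B\big(s_i/\theta_i(t)\big)\le G(t)\quad\text{if $t\ge s_i/4$ or $i=0$,}\label{th2}\\
&s_i/\theta_i(t)\le\Lambda t(t/s_i)^\eta\quad\text{if $t>s_i/2$.}\label{th3}
\end{align}
\end{lemma}

\begin{proof}
Choose $M,s_0\ge1$ with $\Theta_K(s)\le M$ for $s\ge s_0$. Set $\Lambda=\max\{16MK,128/\eta,B(s_0)\}$ and
\[
w_i(t)=\min\big\{\beta(N(\Lambda t)/s_i),\ \Lambda t(t/s_i)^\eta\big\}.
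\]
A change of variable gives
\[
\int_{s_i/8}^\infty\frac{dt}{w_i(t)}\le\frac K\Lambda\Theta_K(s_i)+\frac{8^\eta}{\Lambda\eta}\le\frac18 .
\]
Since $w_i$ is non-decreasing, integration over $(s_i/8,s_i/4)$ shows that $w_i(t)\ge s_i$ for $t\ge s_i/4$. Define $\theta_i=1$ on $[0,s_i/2]$ and $\theta_i=s_i/w_i$ on $(s_i/2,\infty)$. Then \eqref{th1} and \eqref{th3} hold. For $t\ge s_i/4$ we have $s_i/\theta_i(t)\le w_i(t)\le\beta(N(\Lambda t)/s_i)$, and \eqref{th2} follows from \eqref{beta}. For $i=0$ and $t<s_0/4$, the left-hand side of \eqref{th2} equals $B(s_0)\le\Lambda$.
\end{proof}

With these functions, set $\Pi_i(t)=\int_0^t\theta_i$. Let $\Gamma_i:[0,\infty)\to[0,\infty]$ be the inverse of $\Pi_i$, equal to $\infty$ beyond the range of $\Pi_i$. It is continuous, convex, and locally Lipschitz where it is finite. For $\nu\in\mathbb N$, define
\begin{equation}\label{psi}
\psi(\gamma,\tau)=\min_{0\le i\le\nu}\Gamma_i(\gamma+s_i\tau)\qquad\text{for $\gamma\ge0$ and $\tau\in[0,1]$.}
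\end{equation}

\begin{lemma}\label{L:many}
The function $\psi$ is continuous into $[0,\infty]$, locally Lipschitz where it is finite, and
\begin{equation}\label{psi1}
\psi(\gamma,0)=\gamma\ \text{ if }\gamma\le s_\nu/2,\qquad\psi(\gamma,1)=\infty,\qquad\psi(\gamma+h,\tau)\ge\psi(\gamma,\tau)+h\ \text{ if }h>0.
\end{equation}
Moreover, for a.e. $\tau\in(0,1)$ and all $t,h>0$,
\begin{equation}\label{psi2}
\int_{\{\gamma>0:\ t-h<\psi(\gamma,\tau)<t\}}B(\partial_\tau\psi(\gamma,\tau))\,d\gamma\le hG(t).
\end{equation}
\end{lemma}

\begin{proof}
The regularity is inherited from the $\Gamma_i$, and \eqref{psi1} follows from \eqref{th1} and $\theta_i\le1$.

Let $\tau>0$, and let the minimum in \eqref{psi} be finite and attained at $i\ge1$. Then $\psi>s_i/4$. Indeed, otherwise $\psi=\gamma+s_i\tau\le s_{i-1}/2$, and so $\Gamma_{i-1}(\gamma+s_{i-1}\tau)=\gamma+s_{i-1}\tau<\psi$.

At a.e. point of $\{\psi<\infty\}$, the gradient of $\psi$ is that of a function attaining the minimum. That is, $\partial_\gamma\psi=1/\theta_i(\psi)$ and $\partial_\tau\psi=s_i/\theta_i(\psi)$ for a minimizing index $i$. Hence \eqref{th2} yields
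\[
B(\partial_\tau\psi)\le G(\psi)\,\partial_\gamma\psi\quad\text{a.e. in $\{\psi<\infty\}$.}
\]
Integrating in $\gamma$ and using the monotonicity of $G$ gives \eqref{psi2}.
\end{proof}

The last lemma provides almost extremal radial functions for the Sobolev inequality in $\R^m$. It is used only for Theorem \ref{T3}.

\begin{lemma}\label{L:profile}
Assume \eqref{sub} and let $\e\in(0,1)$. There is $K\ge1$ with the following property. For every sufficiently large $t$, there are $R\in(0,t^{-1/m}]$ and a non-increasing Lipschitz function $P:[0,\infty)\to[0,\infty)$, vanishing on $[R,\infty)$, such that
\begin{equation}\label{P}
P\ge\frac t\e\ \text{ on }\big[0,2A_m(Kt)^{-1/m}\big],\qquad\int_0^R\big(A(|P'|)+A(t^{n'})\big)r^{m-1}dr\le2\e.
\end{equation}
\end{lemma}

\begin{proof}
Set $b=2t/\e$, $\phi=\e/b$, $\lambda=2\e^{-1-1/m}$ and $g(y)=(\phi y/A(y))^{\frac1{m-1}}$. The function $g$ is continuous and non-increasing. Let $y_0=H_m^{-1}(\lambda t)$ and $y_1=H_m^{-1}(2^{1/m'}\lambda t)$. Since $\phi^{\frac1{m-1}}(\lambda t)^{m'}=b$,
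\[
\int_0^{y_0}g=\int_{y_0}^{y_1}g=b,\qquad\text{and hence}\qquad y_0g(y_0)\le b,\quad y_1g(y_1)\le2b.
\]
Define $R=g(y_0)$ and $P(r)=\int_{y_0}^{y_1}(g(y)-r)_+dy$. Then $P(0)=b$ and, for a.e. $r$,
\[
|P'(r)|=|\{y\in(y_0,y_1):g(y)>r\}|\le y_1.
\]
If $h=|P'(r)|>0$, then $g(h)\ge g(y_0+h)\ge r$, which means that $A(h)r^{m-1}\le\phi h$. Therefore $\int_0^RA(|P'|)r^{m-1}dr\le\phi b=\e$.

Next, $A(y_0)R^m=\phi y_0g(y_0)\le\e$. Also $y_0\ge a^{\frac1{m-1}}(\lambda t)^{m'}\ge t^{n'}$ for large $t$, because $m'>n'$. Thus $A(t^{n'})R^m\le\e$. This gives the integral bound in \eqref{P}, and $R\le t^{-1/m}$ for large $t$.

Finally, $P\ge b/2=t/\e$ on $[0,b/(2y_1)]$, and
\[
\Big(\frac b{y_1}\Big)^mA(y_1)\ge\Big(\frac{g(y_1)}2\Big)^{m-1}b\,\frac{A(y_1)}{y_1}=2^{1-m}\e.
\]
As $A(y_1)\le A_m(2\lambda t)$, we get $b/(2y_1)\ge\frac14(\e/A_m(2\lambda t))^{1/m}$. This is at least $2A_m(Kt)^{-1/m}$ if $K=2\cdot8^m\lambda/\e$.
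\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Theorem \ref{T1} follows from cases (a) and (c) of Theorem \ref{T2}. Indeed, $f\ge-L$ under \eqref{growth0}, so that \eqref{mono} holds with a constant function $E$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u$ be a local quasi-minimizer. The hypotheses are invariant under translations and under the replacement of $f$ with $f(x,-t,-\xi)$. So it suffices to bound $u$ from above in $\B_R$, where $\B_{2R}\Subset\Omega$ and $R\le\frac12$. Set
\[
e=f(x,u,\nabla u)+E(|u|)+L+A(|u|)\ \ge\ A(|\nabla u|)+A(|u|).
\]
By \eqref{E} and \eqref{int}, $e\in L^1(\B_{2R})$. Define
\[
\mathcal A_{k,r}=\B_r\cap\{u>k\},\qquad J(k,r)=\int_{\mathcal A_{k,r}}e\,dx,\qquad\mathcal L(k,r)=\int_{\mathcal A_{k,r}}A_n(Lu)\,dx.
\]
Fix $k_*\ge1$ such that $E(t)+A(t)+1\le3A_n(Lt)$ for $t\ge k_*$. In case (d), choose in addition $k_*$ and $q\ge2$ so that $E(\lambda t)\le c\lambda^qE(t)$ for $t\ge k_*$ and $\lambda\ge1$.

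In cases (a) and (b), let $\Lambda$ and $G$ come from Lemma \ref{L:one}. In cases (c) and (d), let them come from Lemma \ref{L:theta}, with $\eta=1$ in case (c) and $\eta=\frac1{q-1}$ in case (d). The constants $c$ below depend only on $n,A,B,E,L,Q$ and $R$.

\step{1}{Choice of the spheres}
Let $k\ge k_*$ and $R\le\rho<\sigma\le2R$, and suppose that $J(k,\sigma)>0$. Set
\[
\delta=\frac{\sigma-\rho}2,\qquad v=\frac{(u-k)_+}\delta,\qquad M=\frac{J(k,\sigma)}{\delta R^m},\qquad\mu=\frac{\Lambda\kappa M^{1/m}}\delta,
\]
with $\kappa$ as in \eqref{N}. By Fubini's theorem and Chebyshev's inequality, there is a set $U\subset(\rho,\sigma)$ with $|U|=\delta$ such that, for $r\in U$, the function $z\mapsto(u(rz)-k)_+$ satisfies the assumptions of Theorem \ref{sphere} with this $M$. Define
\[
V=\{x:|x|\in U\},\qquad\tau(x)=\frac{|U\cap(0,|x|)|}\delta,\qquad X=\int_{V\cap\{v>0\}}G(v)\,dx.
\]
The function $\tau$ is Lipschitz, vanishes in $\B_\rho$, and equals $1$ outside $\B_\sigma$. Moreover $\delta|\nabla\tau|=\chi_V$ a.e., and the preimage under $\tau$ of a null set meets $V$ in a null set.

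Assume that $\mu\le1$. Then $N(\Lambda v)\le\mu N\big((u-k)_+/(\kappa M^{1/m})\big)$, and \eqref{N} yields
\begin{equation}\label{X}
X\le\mu M\delta+\Lambda|\mathcal A_{k,\sigma}|\le c\mu J(k,\sigma)+c\mathcal L(k,\sigma).
\end{equation}

\step{2}{Energy estimate}
We claim that
\begin{equation}\label{cacc}
J(k,\rho)\le c\big(J(k,\sigma)-J(k,\rho)+X+\mathcal L(k,\sigma)\big).
\end{equation}
Let $\varphi\in W^{1,1}(\Omega)$ vanish outside $\B_\sigma$ and satisfy $0\le\varphi\le(u-k)_+$. Then $k\le u-\varphi\le u$ in $\{\varphi>0\}$, and
\begin{equation}\label{test}
\int_{\{\varphi>0\}}e\,dx\le Q\int_{\{\varphi>0\}}f(x,u-\varphi,\nabla u-\nabla\varphi)\,dx+c\mathcal L(k,\sigma).
\end{equation}
Indeed, if the right-hand side is finite, then $u-\varphi\in V^1_{\rm loc}K^A(\Omega)$ by \eqref{growth}, and \eqref{min} applies. We now choose $\varphi$.

\smallskip\noindent\emph{Cases (a) and (b).}
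For $\gamma\in(0,\frac12)$, let $\Psi_\gamma=\Gamma(\tau-\gamma)$. This function vanishes in $\B_\rho$ and is infinite outside $\B_\sigma$. Where it is finite, $\delta|\nabla\Psi_\gamma|=\Gamma'(\tau-\gamma)\chi_V$. By Fubini's theorem and Lemma \ref{L:one},
\[
\int_0^{1/2}\int_{\{v>\Psi_\gamma\}}B(\delta|\nabla\Psi_\gamma|)\,dx\,d\gamma\le X.
\]
Fix $\gamma$ such that the inner integral is at most $2X$, and let $\varphi=\delta(v-\Psi_\gamma)_+$. Then $\varphi\in W^{1,1}(\Omega)$, and
\[
\nabla\varphi=(\nabla u-\delta\nabla\Psi_\gamma)\chi_{\{v>\Psi_\gamma\}}.
\]
To see this, replace $\Psi_\gamma$ with the Lipschitz function $\min\{\Psi_\gamma,l\}$ and let $l\to\infty$. The resulting functions and their gradients converge a.e. The gradients are dominated by $|\nabla u|+\delta|\nabla\Psi_\gamma|\chi_{\{v>\Psi_\gamma\}}$, which is locally integrable because $t\le c(B(t)+1)$.

Since $\{\varphi>0\}\supset\mathcal A_{k,\rho}$, inequalities \eqref{test} and \eqref{growth} give $J(k,\rho)\le2QX+c\mathcal L(k,\sigma)$. This implies \eqref{cacc}.

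\smallskip\noindent\emph{Case (c).}
Fix $\nu,l\in\mathbb N$, let $\psi$ be as in \eqref{psi}, and set $S=s_\nu/2$ and $h=S/l$. For $\gamma\in(0,h)$ and $j=0,\dots,l-1$, define
\[
\Psi_j=\psi(\gamma+jh,\tau),\qquad Y_j=\{\Psi_j<v<\Psi_j+h\}.
\]
By \eqref{psi1}, the intervals $(\Psi_j(x),\Psi_j(x)+h)$ are pairwise disjoint for each $x$. Hence so are the sets $Y_j$. On $Y_j$ we have $\delta|\nabla\Psi_j|=\partial_\tau\psi(\gamma+jh,\tau)\chi_V$. Fubini's theorem and \eqref{psi2}, applied with $t=v(x)$, give
\[
\frac1h\int_0^h\sum_j\int_{Y_j}B(\delta|\nabla\Psi_j|)\,dx\,d\gamma\le X.
\]
Fix $\gamma$ such that the sum is at most $X$ and all the sets $\{v=\gamma+jh\}$ are null. Let
\[
\varphi=\delta\sum_{j=0}^{l-1}\min\{(v-\Psi_j)_+,h\}.
\]
Then $\varphi=0$ outside $\B_\sigma$, and $0\le\varphi\le\delta v$ by the disjointness of the intervals. The same truncation of the barriers as above shows that $\varphi\in W^{1,1}(\Omega)$, and that
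\[
\nabla u-\nabla\varphi=\delta\nabla\Psi_j\ \text{ a.e. in }Y_j,\qquad\nabla u-\nabla\varphi=\nabla u\ \text{ a.e. outside }Y=\textstyle\bigcup_jY_j.
\]
In $\B_\rho$ we have $\Psi_j=\gamma+jh$. So $\{\varphi>0\}\supset\mathcal A_{k+\delta h,\rho}$ and, up to a null set,
\[
\{\varphi>0\}\setminus Y\subset(\mathcal A_{k,\sigma}\setminus\B_\rho)\cup\mathcal A_{k+\delta S,\rho}.
\]
On the right-hand side of \eqref{test}, use \eqref{growth} in $Y$ and \eqref{mono} outside $Y$. This gives
\[
J(k+\delta h,\rho)\le c\big(J(k,\sigma)-J(k,\rho)+J(k+\delta S,\rho)+X+\mathcal L(k,\sigma)\big).
\]
Letting first $l\to\infty$ and then $\nu\to\infty$ proves \eqref{cacc}.

\smallskip\noindent\emph{Case (d).}
Fix $\nu\in\mathbb N$, set $S=s_\nu/2$, and let
\[
\varphi=\delta\max_{0\le i\le\nu}\big(\Pi_i(v)-s_i\tau\big)_+ .
\]
Then $\varphi\in W^{1,1}(\Omega)$ and $0\le\varphi\le\delta v$. Also $\varphi=0$ outside $\B_\sigma$ by \eqref{th1}, and $\varphi>0$ in $\mathcal A_{k,\rho}$. At a.e. point of $\{\varphi>0\}$, any maximizing index $i$ satisfies
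\[
\nabla\varphi=\theta(\nabla u-\zeta),\qquad\text{where }\theta=\theta_i(v),\quad\zeta=\delta s_i\nabla\tau/\theta .
\]
In $\B_\rho\cap\{0<v\le S\}$ we take $i=\nu$, so that $\theta=1$ there. Where $\tau>0$, either $i=0$ or $v>s_i/4$, since otherwise the index $i-1$ would give a larger value. Hence $\theta B(|\zeta|)\le G(v)\chi_V$ by \eqref{th2}. Convexity and \eqref{growth} yield
\begin{align*}
f(x,u-\varphi,\nabla u-\nabla\varphi)&\le(1-\theta)f(x,u,\nabla u)+\theta f(x,u-\varphi/\theta,\zeta)\\
&\le(1-\theta)e+G(v)\chi_V+\theta E(|u-\varphi/\theta|)+L.
\end{align*}
We check that $\theta E(|u-\varphi/\theta|)\le cE(u)$. This is clear if $\varphi/\theta\le2u$. Otherwise $\theta<1$, and so $v>s_i/2$. Set $\lambda=s_i/(\theta v)$. Then $\varphi/\theta\le\delta s_i/\theta\le\lambda u$, so $\lambda>1$. By \eqref{th3} and the choice of $\eta$,
\[
\theta E(|u-\varphi/\theta|)\le c\,\theta\lambda^qE(u)=c\,\frac{s_i}v\lambda^{q-1}E(u)\le c\Lambda^{q-1}E(u).
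\]
Thus \eqref{test} gives \eqref{cacc} with the additional term $cJ(k+\delta S,\rho)$, which tends to $0$ as $\nu\to\infty$.

\step{3}{One-step improvement}
Add $cJ(k,\rho)$ to both sides of \eqref{cacc}, and use \eqref{X}. We find $\vartheta\in(0,1)$, depending on the same data as $c$, such that
\begin{equation}\label{one}
J(k,\rho)\le(\vartheta+c\mu)J(k,\sigma)+c\mathcal L(k,\sigma)\qquad\text{if $\mu\le1$.}
\end{equation}
This inequality is trivial if $J(k,\sigma)=0$. For $k_0\ge k_*$ and $\ell=0,1,\dots$, set
\[
k_\ell=k_0\Big(2-\frac1{\ell+1}\Big),\qquad r_\ell=R\Big(1+\frac1{\ell+1}\Big),\qquad J_\ell=J(k_\ell,r_\ell).
\]
We apply \eqref{one} with $k=k_{\ell+1}$, $\rho=r_{\ell+1}$ and $\sigma=r_\ell$. Since $n/m\le2$, we have $\mu\le c(\ell+2)^4J_\ell^{1/m}$. In $\{u>k_{\ell+1}\}$ we have $u\le2(\ell+2)^2(u-k_\ell)$. So Theorem \ref{ball}, applied to $(u-k_\ell)_+$, gives
\[
\mathcal L(k_{\ell+1},r_\ell)\le\mu'J_\ell\qquad\text{if }\ \mu':=2L\kappa(\ell+2)^2J_\ell^{1/n}\le1,
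\]
with $\kappa$ as in that theorem. Altogether, there is $c_1\ge1$, independent of $\ell$ and $k_0$, such that
\begin{equation}\label{iter}
J_{\ell+1}\le\big(\vartheta+c_1(\ell+2)^4J_\ell^{1/n}\big)J_\ell\qquad\text{if }\ c_1(\ell+2)^4J_\ell^{1/n}\le1.
\end{equation}

\step{4}{Iteration and conclusion}
Let $\vartheta_1=\frac{1+\vartheta}2$. As $e$ is integrable, $J_0\to0$ when $k_0\to\infty$. Fix $k_0$ so large that
\[
c_1(\ell+2)^4(\vartheta_1^\ell J_0)^{1/n}\le\vartheta_1-\vartheta\qquad\text{for all $\ell$.}
\]
By \eqref{iter} and induction, $J_\ell\le\vartheta_1^\ell J_0$ for all $\ell$. Hence $J(2k_0,R)=0$. Since $e\ge A(u)>0$ in $\{u>2k_0\}$, we conclude that $u\le2k_0$ a.e. in $\B_R$.
\end{proof}

\begin{remark}\label{rem}
The definition in \cite{CS} is written with $\operatorname{supp}\varphi$, which in the proofs there stands for $\{\varphi\ne0\}$. It also requires $\varphi$, instead of $u+\varphi$, to belong to $V^1_{\rm loc}K^A(\Omega)$. This makes no difference if $A\in\Delta_2$.

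Under the hypotheses of \cite{CS}, our proof works with that class of trial functions for every $A$. Indeed, in each case above $\nabla\varphi=\theta(\nabla u-\zeta)$ in $\{\varphi>0\}$, where $0\le\theta\le1$ and $\theta B(|\zeta|)$ is integrable. Since $A\le B+c$ and $B\in\Delta_2$, the function
\[
A((1-\e)|\nabla\varphi|)\le A(|\nabla u|)+\theta A(|\zeta|/\e)
\]
is integrable over $\{\varphi>0\}$. One can therefore test with $-(1-\e)\varphi$ and let $\e\to0$ to obtain \eqref{test}. The structure assumptions of \cite{CS}, which include convexity, provide the domination needed in the limit.
\end{remark}

\section{Proof of Theorem \ref{T3}}

We first build a function $W$ of finite energy which is large on a sequence of thin tubes joining the hyperplane $\{x_n=0\}$ to $\partial\Omega$. We then choose $f$ so that no bounded function of finite energy can attain the boundary values of $W$ along all the tubes.

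\begin{proof}[Proof of Theorem \ref{T3}]
If $B(t)/t$ is bounded, then $\beta(y)=\infty$ for large $y$. By \eqref{Ad}, condition \eqref{C'} then holds, and so do \eqref{C} and $B\lesssim A_m$. Hence in all three cases $B(t)/t\to\infty$, and $\beta$ is finite-valued. Under \eqref{S}, the layer-cake formula and \eqref{beta} give
\begin{equation}\label{CB}
C_B:=\int_0^1\beta(2r^{-m})\,dr\le\int_0^\infty\min\Big\{1,\Big(\frac{2w}{B(w)}\Big)^{1/m}\Big\}dw<\infty.
\end{equation}
In case (i) we set $C_B=0$. Points of $\R^n$ are written as $x=(x',x_n)$.

\step{1}{Choice of the scales}
Fix $\e\in(0,\frac14]$, and let $K$ be given by Lemma \ref{L:profile}. We choose an arbitrarily large $s$, finitely many numbers $t_1<\dots<t_\nu$ in $\{2^is:i\ge0\}$, and $w_1,\dots,w_\nu>0$, such that
\begin{equation}\label{long}
\sum_{k=1}^\nu\frac{t_k}{w_k}\ge1.
\end{equation}
We write $\rho_k=A_m(Kt_k)^{-1/m}$. For large $s$, $1>\rho_1>\dots>\rho_\nu$.

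In case (i), pick $s$ with $B(s)>A_m(Ks)$. Take $\nu=1$, $t_1=s$ and $w_1=\beta(A_m(Ks)/s)$. Then $w_1<s$.

In case (ii), pick $s$ with $\Theta_K(s)\ge3$, and let $w(t)=\beta(A_m(Kt)/s)$. The sum of $t/w(t)$ over $t\in\{2^is\}$ is at least $3$. The terms with $w(t)>t^{n'}$ contribute at most $\sum_i(2^is)^{-1/m}$, which is less than $1$ for large $s$. So finitely many of the other terms give \eqref{long}, with $w_k=w(t_k)$. Thus, in both cases (i) and (ii),
\begin{equation}\label{wk}
w_k=\beta(\rho_k^{-m}/s)\le t_k^{n'}.
\end{equation}

In case (iii), take $t_k=2^{k-1}s$ and $w_k=\beta(\rho_k^{-m}/t_k)$. As the integral in \eqref{C'} diverges, \eqref{long} holds for some $\nu$. Moreover, for large $s$,
\begin{equation}\label{funnel}
\int_{\rho_{k+1}}^{\rho_k}\beta(r^{-m}/t_k)\,dr\le t_k\qquad\text{for $k<\nu$.}
\end{equation}
Under \eqref{S}, this follows from \eqref{CB}. Under the alternative assumption in (iii), note that \eqref{Ad} gives $A_m(2Kt)/t\le A_m(t')/t'$ with $t'=(2K)^mt$. It also gives $\rho_k\le c\,t_k^{-1/(m-1)}$. So the integral in \eqref{funnel} is at most $c(K)\,t_k^{1+\frac1m-\frac1{m-1}}$, which is less than $t_k$ for large $s$.

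\step{2}{One tube}
By \eqref{long}, there are $\ell_k\in(0,t_k/w_k]$ with $\sum_k\ell_k=1-(\rho_1-\rho_\nu)$. Split $[0,1]$ into consecutive intervals $I_1,I_1',I_2,\dots,I'_{\nu-1},I_\nu$, with $|I_k|=\ell_k$ and $|I_k'|=\rho_k-\rho_{k+1}$. Set $I_\nu'=\emptyset$. Let $\varrho$ be the continuous function on $[0,1]$ which equals $\rho_k$ on $I_k$ and has slope $-1$ on $I_k'$. The tube is
\[
\mathcal T=\{x:0<x_n<1,\ |x'|<\varrho(x_n)\}.
\]
Let $P_k$ and $R_k$ be given by Lemma \ref{L:profile} for $t=t_k$, and let $d_k(x)=\operatorname{dist}(x,\{0\}\times I_k)$. If $x\in\overline{\mathcal T}$ and $x_n\in I_k\cup I_k'$, then $d_k(x)\le2\rho_k$, and so
\begin{equation}\label{high}
P_k(d_k(x))\ge t_k/\e.
\end{equation}

In case (iii), define $W_\e=\max_kP_k(d_k)$. In cases (i) and (ii), define
\[
T(z)=\frac s{2\e}+\sum_kw_k\,|I_k\cap(-\infty,z)|,\qquad T_k(z)=T(\min\{z,\sup I_k\}),
\]
\[
W_\e(x)=\max_k\min\{T_k(x_n),P_k(d_k(x))\}.
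\]
On $I_k\cup I_k'$ we have $T_k=T\le\frac s{2\e}+2t_k\le t_k/\e$. So \eqref{high} shows that $W_\e=T(x_n)$ in $\overline{\mathcal T}$. Also $0\le T_k'\le t_k^{n'}$, by \eqref{wk}.

In every case, $W_\e$ is Lipschitz and vanishes for $|x'|\ge s^{-1/m}$. By \eqref{P}, for large $s$,
\begin{align}\label{energy}
\int_{\R^n}A(|\nabla W_\e|)\,dx&\le\sum_k\int_{\{d_k<R_k\}}A(|P_k'(d_k)|)+A(t_k^{n'})\,dx\\
&\le c(n)\,\e\sum_k(\ell_k+R_k)\le2c(n)\,\e.\notag
\end{align}

In cases (i) and (ii), we also introduce the vector field
\[
Z_\e(x)=\frac{\chi_{\mathcal T}(x)}{s\varrho(x_n)^m}\Big(\frac{\varrho'(x_n)}{\varrho(x_n)}x',\,1\Big).
\]
Over $I_k$, inside the tube, $Z_\e=s^{-1}\rho_k^{-m}e_n$ and $\nabla W_\e=w_ke_n$. Over $I_k'$, inside the tube, $\nabla W_\e=0$. With the convention $\beta(0)=0$, it follows from \eqref{wk} that
\begin{equation}\label{calib}
Z_\e\cdot\nabla W_\e\le|Z_\e|\,\beta(|Z_\e|)\quad\text{a.e.}
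\end{equation}

\step{3}{The integrand and the minimizer}
Perform this construction with $\e=2^{-j}$ for each $j\ge2$, choosing $s$ so large that $s^{-1/m}\le2^{-j-2}$. Translate the $j$-th objects by $2^{-j}e_1$. They then lie in pairwise disjoint cylinders. Let $W$ and $Z$ be the sums of the translated functions $W_\e$ and fields $Z_\e$. By \eqref{energy}, $W\in W^{1,1}(\Omega)$ and $A(|\nabla W|)\in L^1(\Omega)$.

By the theorem of de la Vall\'ee Poussin, there is a superlinear Young function $D_0$ with $D_0(|\nabla W|)\in L^1(\Omega)$. The greatest convex minorant $D$ of $\min\{D_0,B\}$ is superlinear as well. Define
\begin{align*}
f(x,\xi)&=\max\big\{A(|\xi|),\ D(|\xi|),\ Z(x)\cdot\xi-|Z(x)|\,\beta(|Z(x)|)\big\}&&\text{in cases (i), (ii),}\\
f(x,t,\xi)&=\max\big\{A(|\xi|),\ D(|\xi|),\ \min\{1,(W(x)-t)_+\}B(|\xi|)\big\}&&\text{in case (iii).}
\end{align*}
Then $f$ is a Carath\'eodory function, convex in $\xi$. By \eqref{beta}, $A(|\xi|)\le f\le B(|\xi|)+L$ for some $L$. Moreover
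\[
f(x,W,\nabla W)=\max\{A(|\nabla W|),D(|\nabla W|)\},
\]
where \eqref{calib} is used in cases (i) and (ii). Hence $\mathcal F(W,\Omega)<\infty$.

Since $f\ge D(|\xi|)$, minimizing sequences in $W+W_0^{1,1}(\Omega)$ are relatively weakly compact in $W^{1,1}(\Omega)$. Since $f$ is a non-negative Carath\'eodory function, convex in $\xi$, the functional is sequentially weakly lower semicontinuous there \cite{Io}. So $\mathcal F$ has a minimizer $u$ in $W+W_0^{1,1}(\Omega)$, and $u$ is a local minimizer. Let $\mathcal E$ be $\mathcal F(u,\Omega)$ divided by the measure of the unit ball of $\R^m$.

\step{4}{The minimizer is unbounded}
Suppose that $u\le C_0$ a.e. in a neighborhood of the origin. Fix a large $j$, and use the notation of Steps 1 and 2 for $\e=2^{-j}$. The map
\[
(y,z)\mapsto x(y,z)=2^{-j}e_1+(\varrho(z)y,z),\qquad|y|<1,\quad0<z<1,
\]
is a bi-Lipschitz parametrization of the $j$-th tube, with Jacobian $\varrho^m$. By Fubini's theorem we can fix $y$ such that $\omega(z)=u(x(y,z))$ is absolutely continuous on $[0,1]$, with $\omega'=\nabla u\cdot(\varrho'y,1)$, and
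\begin{equation}\label{line}
\omega(0)\le C_0,\qquad\omega(1)=W(x(y,1)),\qquad\int_0^1\varrho^mF\,dz\le\mathcal E.
\end{equation}
Here $F(z)$ is the value of $f(x,u,\nabla u)$ at $x(y,z)$.

\smallskip\noindent\emph{Cases (i) and (ii).}
By the definitions of $Z$ and $f$,
\[
\omega'=s\varrho^mZ\cdot\nabla u\le s\varrho^mF+s\varrho^m|Z|\,\beta(|Z|).
\]
The last term equals $w_k=T'$ on $I_k$. On $I_k'$ it is at most $2\beta(2\varrho^{-m})$, and $\varrho'=-1$ there. Integration, together with \eqref{CB} and \eqref{line}, gives
\[
T(1)-C_0\le s\mathcal E+T(1)-T(0)+2C_B.
\]
Since $T(0)=2^{j-1}s$, this reads $s(2^{j-1}-\mathcal E)\le C_0+2C_B$. It is false for large $j$.

\smallskip\noindent\emph{Case (iii).}
By \eqref{high}, $W(x(y,z))\ge2^jt_k$ for $z\in I_k\cup I_k'$. So \eqref{line} shows that, for large $j$, there is a first point $z_*\in(0,1)$ at which $\omega(z_*)=W(x(y,z_*))-1$. On $(0,z_*)$ we have $B(|\nabla u|)\le F$. By the second property in \eqref{beta},
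\[
\omega'\le2|\nabla u|\le2\beta(\varrho^{-m}/t_i)+2t_i\varrho^mF\qquad\text{a.e. in }(I_i\cup I_i')\cap(0,z_*).
\]
The integral of $\beta(\varrho^{-m}/t_i)$ over $I_i$ is $\ell_iw_i\le t_i$. Its integral over $I_i'$ is at most $t_i$, by \eqref{funnel}. If $z_*\in I_k\cup I_k'$, it follows that
\[
2^jt_k-1\le\omega(z_*)\le C_0+\sum_{i\le k}2t_i(2+\mathcal E)\le C_0+4(2+\mathcal E)t_k.
\]
This is again false for large $j$.
\end{proof}

\end{document}
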